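\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\drift{\overrightarrow{\mathbf{M}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Random walks in the quarter plane in genus 0:\\
an elementary proof of the Fayolle--Raschel criterion\\
for the finiteness of the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayolle and Raschel found the order of the \emph{group} of a random walk with
small jumps in the quarter plane whenever its \emph{kernel} defines a curve of
genus $0$. We give a short elementary proof of their full theorem. A
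fractional linear change of each variable turns the curve into a \emph{conic},
on which the group acts linearly. When the drift is zero, the two generators
are Euclidean reflections, and the angle between their axes is read off the
correlation coefficient. In the other cases their product has trace greater
than $2$, so the group is infinite.
\end{abstract}

\noindent\emph{Keywords:} conic, dihedral group, group of the walk, kernel,
quarter plane.

\noindent\emph{AMS Subject Classification: primary 60G50; secondary 14H50.}

\section{Introduction and main results}

Many questions about lattice walks in the quarter plane, such as computing an
invariant measure or counting paths, lead to a functional equation for a
generating function of two variables, see \cite{BMM,FIM}. If the jumps inside
the quarter plane have probabilities $\{p_{i,j}\}_{-1\leq i,j\leq 1}$, the
unknown function appears there multiplied by the \emph{kernel}
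\[
K(x,y)=xy\Bigl[\sum_{i,j}p_{i,j}x^iy^j-1\Bigr]
      =a(x)y^2+b(x)y+c(x)
      =\widetilde a(y)x^2+\widetilde b(y)x+\widetilde c(y).
\]
How the equation can be solved depends largely on whether a certain group,
introduced by Malyshev \cite{MAL}, is finite.

As in \cite{FR}, and as the definition of this group requires, the walk is
assumed throughout to be \emph{non-singular}: $K$ is irreducible in $\C[x,y]$
and has degree $2$ in each variable. Let $F$ be the field of fractions of
$\C[x,y]/(K)$. Since $K$ divides no nonzero polynomial in one variable, the
elements $x,y$ of $F$ are transcendental over $\C$. By Gauss's lemma,
\begin{equation}\label{eq_degree}
[F:\C(x)]=[F:\C(y)]=2.
\end{equation}

\begin{defn}
Let $\xi$ and $\eta$ be the non-trivial automorphisms of $F$ over $\C(x)$ and
over $\C(y)$ respectively, that is,
\[
\xi:(x,y)\mapsto\Bigl(x,\frac{c(x)}{a(x)\,y}\Bigr),\qquad
\eta:(x,y)\mapsto\Bigl(\frac{\widetilde c(y)}{\widetilde a(y)\,x},y\Bigr).
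\]
The \emph{group of the walk} is $W=\langle\xi,\eta\rangle$. We write
$\delta=\eta\circ\xi$.
\end{defn}

\subsection{Brief overview}

The curve $K=0$ has genus $0$ or $1$. In genus $0$, the order of $W$ was
obtained by Fayolle and Raschel \cite{FR}. They treat the curve as a limit of
elliptic curves, and follow through the limit the periods, a conformal gluing
function and the Weierstrass uniformization. More recently, Dragovi\'c and
Radnovi\'c \cite[Section 5]{DR} have studied singular biquadratic curves
systematically, with an application to walks with zero drift. They compute the
invariants of the biquadratic, pass to an associated cubic, and determine the
order of a translation on that cubic. For the genus $0$ models of enumerative
combinatorics, Dreyfus, Hardouin, Roques and Singer \cite{DHRS} construct a
rational parametrization in which $\delta$ is a multiplication.

Another method is to linearize the group at a fixed point
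\cite[Section 3]{BMM}. In this way Gohier, Humbert and Raschel \cite{GHR} map
the group of birational transformations of a walk, in any dimension, onto a
reflection group determined by a covariance matrix. This gives a necessary
condition for finiteness. A sufficient condition needs a further argument,
because linearizing may lose information.

Here we choose coordinates in which $W$ is \emph{exactly} linear. The proof
uses only the center of a conic and the sum of the roots of a quadratic
equation. It needs no limit, parametrization or group law, and no theory of
algebraic curves. A single lemma covers all cases.

The ingredients have precedents. Turning a quartic with three double points
into a conic by inverting coordinates is classical. So is the linear action of
the two root exchanges on a conic, which is used for Markoff triples in
\cite{BGS} and underlies the group of reflected Brownian motion, whose kernel
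is a conic from the start \cite{FrR}. For particular step sets, Mishna and
Rechnitzer \cite{MR} and Melczer and Mishna \cite{MM} use the fact that the
reciprocals of the iterated roots of the kernel satisfy a linear recurrence;
this is the substitution of Section \ref{partII}. Our contribution is to
observe that the same inversion, centered at $(1,1)$, settles the zero drift
case, and so to derive the whole theorem from these elementary facts.

\subsection{The criterion in the genus 0 case}

Define the \emph{drift} and the second moments of the jumps by
\[
\drift=\Bigl(\sum_{i,j}ip_{i,j},\sum_{i,j}jp_{i,j}\Bigr),
\]
\[
m_{20}=\sum_{i,j}i^2p_{i,j},\qquad
m_{11}=\sum_{i,j}ijp_{i,j},\qquad
m_{02}=\sum_{i,j}j^2p_{i,j}.
\]
As $K$ has degree $2$ in each variable, some $p_{1,j}$ and some $p_{i,1}$ are
positive. Hence $m_{20},m_{02}>0$, and we may set
\[
R=\frac{m_{11}}{\sqrt{m_{20}m_{02}}},\qquad \theta=\arccos(-R).
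\]
Apart from $\drift=0$, there are four cases of genus $0$ (see the appendix),
one for each choice of signs $\sigma,\tau\in\{-1,1\}$:
\begin{equation}\label{eq_corner}
p_{\sigma,0}=p_{0,\tau}=p_{\sigma,\tau}=0.
\end{equation}

\begin{thm}[Fayolle and Raschel \cite{FR}]\label{main_thm}
Consider a non-singular walk.
\begin{itemize}
\item[\emph{(I)}] If $\drift=0$, then $W$ is finite exactly when $\theta/\pi$
is rational, and its order is then
\begin{equation}\label{eq_order}
2\inf\{\ell\in\Zb:\ \ell\geq1,\ \ell\theta/\pi\in\Zb\}.
\end{equation}
\item[\emph{(II)}] If $\drift\neq0$ and one of the four conditions
\eqref{eq_corner} holds, then $W$ is infinite.
\end{itemize}
\end{thm}

\section{Proof of Part (I) of Theorem \ref{main_thm}}\label{partI}

We first find the group when the curve is a conic, and then bring the kernel
to that form.

\subsection{The group of a conic}

\begin{lem}\label{lem_conic}
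Let $u,v\in F$ satisfy $\C(u)=\C(x)$, $\C(v)=\C(y)$ and
\begin{equation}\label{eq_conic}
Au^2+2Buv+Cv^2+\alpha u+\beta v+\gamma=0,
\end{equation}
where the coefficients are real and $A,C>0$. Put $r=-B/\sqrt{AC}$.
\begin{itemize}
\item[\emph{(a)}] If $r=\cos\varphi$ with $0<\varphi<\pi$, then $W$ is
isomorphic to the group generated by the reflections in two lines of the
Euclidean plane meeting at the angle $\varphi$.
\item[\emph{(b)}] If $r>1$, then $W$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
In both cases $B^2\neq AC$, so the system
\[
2Au_0+2Bv_0+\alpha=0,\qquad 2Bu_0+2Cv_0+\beta=0
\]
has a real solution. In terms of $U=\sqrt A\,(u-u_0)$ and
$V=\sqrt C\,(v-v_0)$, equation \eqref{eq_conic} reads
\begin{equation}\label{eq_centered}
U^2-2rUV+V^2=\kappa
\end{equation}
for a constant $\kappa$. The automorphism $\xi$ fixes $U$. It moves $V$,
because $F=\C(U,V)$ and $\xi$ is not the identity. So $V$ and $\xi(V)$ are the
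two roots of \eqref{eq_centered}, viewed as an equation in $V$, and their sum
is $2rU$. The same argument applies to $\eta$, whence
\begin{equation}\label{eq_linear}
\xi(U)=U,\quad \xi(V)=2rU-V,\qquad\quad \eta(U)=2rV-U,\quad \eta(V)=V.
\end{equation}
By \eqref{eq_degree}, $U$ and $V$ are linearly independent. Thus $W$ acts
linearly on the plane $\Rb U\oplus\Rb V$. This action is faithful, since an
element of $W$ fixing $U$ and $V$ fixes $F$.

(a) Give this plane the Euclidean structure in which $U$ and $V$ are unit
vectors making the angle $\varphi$. Then $\langle U,V\rangle=r$, and
\eqref{eq_linear} says that $\xi$ and $\eta$ are the reflections in the lines
$\Rb U$ and $\Rb V$.

(b) In the basis $(U,V)$, the matrix of $\delta$ is
\[
\begin{pmatrix}-1&0\\2r&1\end{pmatrix}
\begin{pmatrix}1&2r\\0&-1\end{pmatrix}
=\begin{pmatrix}-1&-2r\\2r&4r^2-1\end{pmatrix}.
\]
Its trace $4r^2-2$ exceeds $2$, so it is not a sum of two roots of unity.
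Hence $\delta$ has infinite order.
\end{proof}

\subsection{Reduction of the kernel to an ellipse}

Let $\drift=0$, and put $x=1+s$, $y=1+t$. Up to terms of total degree at least
$3$,
\[
x^iy^j=1+is+jt+\tfrac12(i^2-i)s^2+ijst+\tfrac12(j^2-j)t^2+\cdots.
\]
Averaging over the jumps and using $\drift=0$, we get
\[
\sum_{i,j}p_{i,j}x^iy^j-1=\tfrac12(m_{20}s^2+2m_{11}st+m_{02}t^2)+\cdots.
\]
Multiplying by $xy=(1+s)(1+t)$ does not change these lowest terms. Since $K$
is a polynomial of degree $2$ in each variable, there are real numbers
$\alpha,\beta,\gamma$ such that, exactly,
\[
2K(1+s,1+t)=m_{02}t^2+2m_{11}st+m_{20}s^2+\alpha st^2+\beta s^2t+\gamma s^2t^2.
\]
This expression vanishes in $F$. Dividing it by $s^2t^2$ gives
\[
m_{02}u^2+2m_{11}uv+m_{20}v^2+\alpha u+\beta v+\gamma=0,
\qquad u=\frac1{x-1},\quad v=\frac1{y-1},
\]
which is \eqref{eq_conic} with $r=-R=\cos\theta$.

It remains to check that $|R|<1$. Otherwise, by the equality case of the
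Cauchy--Schwarz inequality, all jumps would lie on the line $j=i$, or all on
the line $j=-i$. As $\drift=0$, the kernel would be $p_{1,1}(xy-1)^2$ or
$p_{1,-1}(x-y)^2$, contrary to irreducibility.

So Lemma \ref{lem_conic}(a) applies with $\varphi=\theta$. The product of the
two reflections is a rotation through $2\theta$, and it generates a subgroup of
index $2$. Its $\ell$-th power is the identity if and only if
$\ell\theta/\pi\in\Zb$. This proves Part (I), including \eqref{eq_order}. \qed

\section{Proof of Part (II) of Theorem \ref{main_thm}}\label{partII}

Assume \eqref{eq_corner} and $\drift\neq0$. Put
\[
u=x^{\sigma},\qquad v=y^{\tau},\qquad q_{i,j}=p_{\sigma i,\tau j}.
\]
Then $q_{1,0}=q_{0,1}=q_{1,1}=0$, and $\sum_{i,j}q_{i,j}u^iv^j=1$ in $F$.
Multiplying by $uv$ gives the conic
\begin{equation}\label{eq_hyperbola}
q_{1,-1}u^2-(1-q_{0,0})uv+q_{-1,1}v^2+q_{0,-1}u+q_{-1,0}v+q_{-1,-1}=0.
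\end{equation}
Here $q_{0,0}<1$, since $\drift\neq0$. If $q_{1,-1}$ were zero,
\eqref{eq_hyperbola} would have degree exactly $1$ in $u$, giving $u\in\C(v)$
and contradicting \eqref{eq_degree}. So $q_{1,-1}>0$, and likewise
$q_{-1,1}>0$. Now
\[
1-q_{0,0}\ \geq\ q_{1,-1}+q_{-1,1}\ \geq\ 2\sqrt{q_{1,-1}q_{-1,1}}.
\]
If both were equalities, the only nonzero jumps would be two opposite ones of
equal probability, and the drift would vanish. Therefore
\[
r=\frac{1-q_{0,0}}{2\sqrt{q_{1,-1}q_{-1,1}}}>1,
\]
and $W$ is infinite by Lemma \ref{lem_conic}(b). This completes the proof of
Theorem \ref{main_thm}. \qed

\section{Miscellaneous remarks}

\begin{itemize}
\item The two substitutions have the same origin. The curve $K=0$ has a double
point in $\mathbb P^1\times\mathbb P^1$, which is $(1,1)$ in Part (I) and one
of the points of $\{0,\infty\}^2$ in Part (II). Sending it to
$(\infty,\infty)$ removes the monomials $u^2v^2$, $u^2v$ and $uv^2$, which are
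all that distinguishes a biquadratic from a conic.

\item For Gessel's walk, $p_{1,0}=p_{1,1}=p_{-1,0}=p_{-1,-1}=1/4$, the conic
of Section \ref{partI} is
\[
u^2+2uv+2v^2+2u+3v+1=0.
\]
Hence $r=-1/\sqrt2$ and $\theta=3\pi/4$, and $W$ is the symmetry group of the
square, of order $8$.

\item The rational uniformization of \cite[Section 2.3]{FR} can be recovered
as a by-product. When $\drift=0$, equation \eqref{eq_centered} factors as
\[
(V-e^{-\mathrm i\theta}U)(V-e^{\mathrm i\theta}U)=\kappa,
\]
and $\kappa\neq0$ because $V\notin\C(U)$. So
$w=(V-e^{-\mathrm i\theta}U)/\sqrt{-\kappa}$ generates $F$, and
\eqref{eq_linear} gives
\[
\xi(w)=\frac1w,\qquad \eta(w)=\frac1{e^{2\mathrm i\theta}w}.
\]

\item As in \cite{FR}, the group $W$ acts on the curve $K=0$. It is a quotient
of the group of birational transformations of the whole plane studied in
\cite{BMM,GHR}. Theorem \ref{main_thm} gives only a necessary condition for
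that group to be finite.
\end{itemize}

\appendix
\section{About the genus}

The notion of genus is not used in the statement or the proof of Theorem
\ref{main_thm}. It serves to explain the list of cases. By
\cite[Lemma 2.3.10]{FIM}, the curve of a non-singular walk has genus $0$
exactly when $\drift=0$ or one of the four conditions \eqref{eq_corner} holds.
The choices
\[
(\sigma,\tau)=(-1,1),\quad(1,-1),\quad(1,1),\quad(-1,-1)
\]
give, in this order, the four cases listed in the appendix of \cite{FR}. So
the theorem determines the order of $W$ for every non-singular walk of
genus~$0$.

\end{document}
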